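# Flat bands, the Harper norm and a necessary and sufficient criterion for Anderson localization in quasiperiodic mosaic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a mosaic lattice an incommensurate potential acts on one site per unit cell, and localization can remain incomplete however strong the potential is. Longhi [arXiv:2410.19521] found a sufficient condition for complete localization when neighbouring cells share a single bond, and left long-range hopping open. Here we give a necessary and sufficient condition for arbitrary periodic hopping of finite range or exponential decay. At Diophantine frequency, all states are localized at strong potential, with a uniformly bounded localization length, exactly when two conditions hold. The lattice obtained by deleting the modulated sites must have only flat bands, and a scalar Jacobi operator attached to each of them must be subcritical. A dispersive band instead produces continuous spectrum, even if it lies deep in a gap. For single-bond lattices the criterion becomes $r+1/r>E_H(\alpha)$, where $r$ is the resonance parameter and $E_H(\alpha)<4$ is the norm of the Harper operator; the known condition is $r+1/r>4$. We also obtain the limiting number of delocalized states, and the exact localization threshold of the mosaic Su-Schrieffer-Heeger (SSH) chain.

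## I. Introduction

The Aubry-André chain localizes all of its states once the potential exceeds the hopping [1]. If the potential is applied only to every $M$-th site of a uniform chain, extended states survive near certain resonance energies at any potential strength. Such mosaic lattices have exact mobility edges [2], which have been established rigorously [3].

Longhi [4] allowed an arbitrary Hamiltonian $\mathcal S$ inside each cell, with a single bond $\tau$ between consecutive cells. To each resonance energy $E_\lambda$ he attached the number $r_\lambda=\tau|[(E_\lambda-\mathcal S)^{-1}]_{1M}|$. He showed that a strong sinusoidal potential localizes every state if each $r_\lambda$ lies outside $[2-\sqrt3,\,2+\sqrt3]$. This condition is only sufficient, and it does not cover the localized trimer lattice of Fig. 4 of that paper. Long-range hopping between cells was left as an open problem.

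Later work found exact mobility edges for networks and spinful chains that reduce to nearest-neighbour equations [5,6], and used duality to study the spectrum of the uniform mosaic chain [7]. For coupled chains, Lin *et al.* [8] argued, with numerical support, that an unbounded effective potential creates critical states (see also [9,10]). To our knowledge none of these works determines which lattices become completely localized.

In this work we answer that question for sinusoidal potentials and general periodic hopping.

- Theorem 1 shows that dispersive bands of the unmodulated sites always leave continuous spectrum at strong potential.
- Theorem 2, the main result, is the necessary and sufficient criterion.
- Theorem 3 solves the criterion for the class of Ref. [4] and counts the delocalized states.

We eliminate the unmodulated sites in momentum space, which gives a second-order equation for any range of hopping. The analysis uses Avila's global theory [11,12]. It adapts the $L^2$-conjugacy argument of Ref. [13] and the completeness argument of Refs. [14,15] to equations that depend nonlinearly on the energy.

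## II. Model, energy spectrum and resonance energies

### A. Model

On $\ell^2(\mathbb Z;\mathbb C^M)$ we consider

$$(H_\theta\psi)_n=\sum_l S^{(l)}\psi_{n-l}+2V\cos(n\omega+\theta)\,\Pi\psi_n. \tag{1}$$

Here $\Pi$ projects on the first site of the cell, $V>0$, and $\omega=2\pi\alpha$ with $\alpha$ irrational. The matrices $S^{(l)}=S^{(-l)\dagger}$ may be complex, and their norms decay at least exponentially. The *single-bond class* of Ref. [4] has $S^{(0)}=\mathcal S$, $S^{(1)}=\tau|1\rangle\langle M|$ and no longer hopping.

We call $\theta$ *generic* if $2\theta\notin\omega\mathbb Z+2\pi\mathbb Z$. The number of states per cell in an energy set $\Lambda$ is

$$N_V(\Lambda)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,{\rm tr}\,\langle0|\chi_\Lambda(H_\theta)|0\rangle,$$

and $N_V(E)=N_V((-\infty,E])$. Replacing $\chi_\Lambda(H_\theta)$ by the projection on the continuous subspace defines $n_c(V)$, the number of delocalized states per cell.

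A state has *decay rate at least* $\gamma$ if $\limsup_{|n|\to\infty}|n|^{-1}\ln\|\psi_n\|\le-\gamma$. Equivalently, $\hat\psi(q)=\sum_n\psi_ne^{-inq}$ is holomorphic for $|{\rm Im}\,q|<\gamma$.

*Definition.* Localization is *protected* if there are $V_0,\gamma>0$ such that, for each $V>V_0$ and almost every $\theta$, $H_\theta$ has an orthonormal basis of eigenfunctions with decay rate at least $\gamma$.

### B. Spectrum of the depleted lattice

Write the Bloch Hamiltonian in blocks of sizes $1$ and $M-1$:

$$A(q)=\sum_lS^{(l)}e^{-ilq}=\begin{pmatrix}a(q)&b(q)^\dagger\\ b(q)&B(q)\end{pmatrix}.$$

The matrix $B(q)$ describes the *depleted lattice*, from which the modulated sites have been deleted. By Rellich's theorem [16], its distinct eigenvalue branches $\beta_j(q)$ and their projections $P_j(q)$ are analytic for real $q$. We set

$$\rho_j(q)=b(q)^\dagger P_j(q)b(q)\ge0 .$$

A branch is *flat* if it is constant and *dispersive* otherwise. The flat values $E_\lambda$ are the *resonance energies*. Their functions $\rho_\lambda$ are $2\pi$-periodic.

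We first remove bands that do not feel the potential. The projection on the span of the vectors $P_jb$ extends to an analytic periodic function of $q$, and it commutes with $B$. On the circle such a projection has an analytic periodic unitary frame [16,17]. In this frame $H_\theta$ splits off a translation-invariant summand, whose bands we call *dark*. The change of frame has an exponentially decaying kernel independent of $V$, so it does not affect protection.

A dark dispersive band gives absolutely continuous spectrum for every $V$, which excludes protection. A dark flat band has an exponentially localized basis independent of $V$, again by the existence of frames, and can be ignored. **From now on dark bands are removed.** Then each $P_j$ has rank one and $\rho_j\not\equiv0$.

Let $\Sigma_B$ be the spectrum of the depleted lattice, $N_B$ its number of states per cell, and $D$ the number of dispersive branches. There are finitely many $q\in[0,2\pi]$ at which two branches cross, a dispersive branch is stationary, or some $\rho_j$ vanishes. Let $\Omega$ be the union of the dispersive bands, with the values $\beta_j(q)$ at these points and the resonance energies removed. It is a finite union of open intervals, and $N_B(\Omega)=D$.

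### C. Spectrum of the disordered mosaic lattice

#### 1. The dual equation

Let $H_\theta\psi=E\psi$ and write $\hat\psi=(u,w)$, with $u$ the first component. If $E$ is not a resonance energy, then $w=(E-B)^{-1}bu$ almost everywhere, and

$$e^{-i\theta}u(q+\omega)+e^{i\theta}u(q-\omega)=f_E(q)u(q), \tag{2}$$

$$f_E(q)=\frac1V\Big[E-a(q)-\sum_j\frac{\rho_j(q)}{E-\beta_j(q)}\Big]. \tag{3}$$

A resonance energy is never an eigenvalue. Indeed, $(E_\lambda-B)w=bu$ implies $P_\lambda b\,u=0$, so $u=0$. The remaining equations $(E_\lambda-B)w=0$ and $b^\dagger w=0$ then give $w=0$.

For a real periodic function $f$, put

$$T(q)=\begin{pmatrix}f(q)&-1\\1&0\end{pmatrix},\qquad T_n(q)=T(q+(n-1)\omega)\cdots T(q).$$

With $U(q)=(u(q),e^{i\theta}u(q-\omega))^T$, Eq. (2) becomes

$$T(q)U(q)=e^{-i\theta}U(q+\omega). \tag{4}$$

Let $\Delta-f$ denote the operator $\phi_m\mapsto\phi_{m+1}+\phi_{m-1}-f(q+m\omega)\phi_m$. Let $\nu(f)$ be the limiting fraction of negative eigenvalues of its restrictions to long intervals. For analytic $f$ define

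$$L(f,y)=\lim_{n\to\infty}\frac1n\int_0^{2\pi}\frac{dq}{2\pi}\ln\|T_n(q+iy)\|.$$

We call $f$ *gapped* if $\Delta-f$ is invertible, and *subcritical* if $L(f,y)=0$ for all small $|y|$. We use the following known facts for real-analytic $f$.

**(F1)** [18] The function $\nu$ is continuous and nondecreasing in $f$, and $\nu(-f)=1-\nu(f)$. The fibered rotation angle of $T$ is $\varphi(f)=\pi[1-\nu(f)]$. Being gapped is equivalent to uniform hyperbolicity. It is an open condition, it makes $\nu$ locally constant, and it holds if $|f|>2$ everywhere.

**(F2)** [11,19] $L(f,y)$ is continuous in $f$ for the supremum norm on a strip containing ${\rm Im}\,q=y$ in its interior. In $y$ it is even, convex and piecewise linear with integer slopes. If $L(f,0)>0$ and the slope at $0^+$ vanishes, then $f$ is gapped.

**(F3)** [12] If $f$ is subcritical and the vector $(\alpha,\varphi(f)/2\pi)$ is Diophantine, then $T$ is analytically conjugate to a constant rotation. Normalizing the conjugacy to degree zero makes the angle equal to $\varphi(f)$.

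**(F4)** [11] If $f=c+2s\cos(q+q_0)$, then $L(f,0)\ge\ln|s|$. If this $f$ is not gapped, then $L(f,y)=\max\{0,\ln|s|+|y|\}$.

**(F5)** [20] If $\rho$ is nonconstant, then $L(s\rho,0)>0$ for all large $|s|$.

#### 2. Four lemmas

The first lemma detects subcriticality through the integer slopes, as is also done in Ref. [21].

**Lemma 1.** *Consider functions that are real on the real axis and holomorphic near the strip $|{\rm Im}\,q|\le h$.*

*(a) If $f$ is neither gapped nor subcritical, then $L(f,y)\ge|y|$.*

*(b) If $f$ is not gapped and $L(f,h)<h$, then $L(f,y)=0$ for $|y|\le h-L(f,h)$. Moreover, $\sinh L(f,h)\le\frac12\max_q|f(q+ih)|$ for every $f$.*

*(c) Suppose each member of a compact family is gapped or subcritical. Then there are $\epsilon,\gamma>0$ such that every $g$ within $\epsilon$ of the family on the strip is gapped or has $L(g,y)=0$ for $|y|\le\gamma$.*

*Proof.* (a) By (F2), a zero slope at $0^+$ makes $f$ gapped or subcritical. Hence the slope is at least one, and convexity applies.

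(b) By (a), $f$ is subcritical, and beyond the last zero of $L(f,\cdot)$ the slope is at least one. The final bound follows from $\|T\|-\|T\|^{-1}=|f|$.

(c) Functions close to a gapped member are gapped. If a member has $L(f,h')=0$ with $0<h'<h$, nearby functions have $L(g,h')<h'/2$, and (b) applies. Take a finite subcover. ∎

**Lemma 2.** *Suppose $N_V$ is continuous at $E$ and $E$ is not a resonance energy. Then*

$$N_V(E)=N_B(E)+\nu(f_E). \tag{5}$$

*This holds at every $E\notin\Sigma_B$. For fixed $E$ outside the resonance energies, $\nu(f_E)\to1/2$ as $V\to\infty$.*

*Proof.* We have $H_\theta=\sum_lS^{(l)}X^{-l}+V\Pi(Y+Y^{-1})$, where $(X\psi)_n=\psi_{n+1}$ and $Y=e^{i(n\omega+\theta)}$. The dual operator

$$(\hat H_q\phi)_m=A(q+m\omega)\phi_m+V\Pi(\phi_{m+1}+\phi_{m-1})$$

has the same form, with $X=e^{i(q+m\omega)}$ and $(Y\phi)_m=\phi_{m-1}$. In both cases $XY=e^{i\omega}YX$, and the phase-averaged diagonal element of $X^jY^k$ is $\delta_{j0}\delta_{k0}$. The two densities of states therefore have equal moments and coincide.

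Restrict $\hat H_q-E$ to $1\le m\le n$, with $q$ chosen so that all blocks $B(q+m\omega)-E$ are invertible. The Schur complement of these blocks is $V(\Delta-f_E)$. The number of negative eigenvalues is that of the blocks plus that of the complement. Dividing by $n$ and letting $n\to\infty$ gives (5). Outside $\Sigma_B$ the right side is continuous, so (5) holds everywhere there.

For fixed $\epsilon$, the fraction of sites with $|f_E|>\epsilon$ tends to zero as $V\to\infty$. Changing the potential on these sites changes the count by at most their number. Hence $\nu(f_E)\to\nu(0)=1/2$. ∎

**Lemma 3.** *Let $\theta$ be generic and let $E$ be an eigenvalue of $H_\theta$. Then $f_E$ is integrable and $L(f_E,0)=0$. If the eigenfunction has decay rate at least $\gamma$ and $f_E$ is holomorphic for $|{\rm Im}\,q|<\gamma$, then $L(f_E,y)=0$ for $|y|<\gamma$.*

*Proof.* The vector $U$ is square integrable. By (4) and ergodicity it is nonzero almost everywhere. Since $T$ is real, the matrix $C=(U,\bar U)$ satisfies

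$$T_n(q)C(q)=C(q+n\omega)\,{\rm diag}(e^{-in\theta},e^{in\theta}). \tag{6}$$

Thus $\det C$ is invariant under the rotation, and so constant. If it vanished, we would have $U=\chi\bar U$ with $|\chi|=1$ and $\chi(q+\omega)=e^{2i\theta}\chi(q)$. Taking Fourier coefficients shows that this is impossible for generic $\theta$.

Therefore $\|C^{-1}\|=\|C\|/|\det C|$, and the Cauchy-Schwarz inequality gives

$$\int\|T_n\|\,dq\le|\det C|^{-1}\int\|C\|^2dq\qquad\text{for all }n.$$

The case $n=1$ shows that $f_E$ is integrable, and Jensen's inequality gives $L(f_E,0)=0$. Under the last hypothesis, (6) continues to the strip, where it bounds $T_n$ on each line. ∎

**Lemma 4.** *Let $\alpha$ be Diophantine and let $I$ be an open interval disjoint from $\Sigma_B$. Suppose each $f_E$, $E\in I$, is gapped or subcritical. Then for almost every $\theta$ the spectrum of $H_\theta$ in $I$ is pure point, with exponentially decaying eigenfunctions. The decay rate at $E$ is at least $\gamma$ whenever $A$ and $(E-B)^{-1}$ are holomorphic for $|{\rm Im}\,q|<\gamma$ and $L(f_E,y)=0$ for $|y|<\gamma$.*

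*Proof. Construction.* By (3), $f_E$ increases with $E$, so $\varphi(f_E)$ is continuous and monotone on $I$. Let $\Theta$ be the set of $\theta\in(-\pi,\pi)$ such that $(\alpha,\theta/2\pi)$ is Diophantine and $|\theta|=\varphi(f_E)$ for exactly one $E=E(\theta)\in I$. These restrictions remove only a null set of angles, so (5) gives $|\Theta|=2\pi N_V(I)$.

For $\theta\in\Theta$, the function $f_{E(\theta)}$ is not gapped, hence it is subcritical. Apply the conjugacy of (F3) to an eigenvector of the rotation. This gives a nonzero analytic solution of (4), and so an exponentially decaying eigenfunction of $H_\theta$ with energy $E(\theta)$.

*Completeness.* Let $Q_\theta=\chi_{\{E(\theta)\}}(H_\theta)$. The operator $H_{\theta+k\omega}$ is a translate of $H_\theta$. For generic $\theta$, the energies $E(\theta+k\omega)$ with $\theta+k\omega\in\Theta$ are distinct. A change of variables gives

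$$N_V(I)\ge\int\frac{d\theta}{2\pi}\sum_{k:\,\theta+k\omega\in\Theta}{\rm tr}\,\langle0|\chi_{\{E(\theta+k\omega)\}}(H_\theta)|0\rangle=\int_\Theta\frac{d\theta}{2\pi}\,{\rm rank}\,Q_\theta\ge N_V(I).$$

Equality holds throughout. So for almost every $\theta$ the constructed eigenvalues are simple, and they exhaust $\chi_I(H_\theta)$ on cell $0$. By translation the same holds on every cell.

*Decay rate.* For scalar long-range operators, the relation between this rate and the subcritical strip is known [22]. We give a direct argument. Write $U=\sum_k\hat U_ke^{ikq}$ and $z_k=e^{i(k\omega-\theta)}$, and let $\xi,\xi'$ be the rows of $C^{-1}$. For real $q$, (6) reads

$$T_n(q)=\sum_k\Big[z_k^n\,\hat U_ke^{ikq}\,\xi(q)+\bar z_k^n\,\overline{\hat U_k}\,e^{-ikq}\,\xi'(q)\Big].$$

Fix $j$ with $\hat U_j\ne0$. Let $p_N(z)=\sum_np_{N,n}z^n$ be the Lagrange polynomial of degree $4N+1$ that equals one at $z_j$ and vanishes at the other nodes $z_k,\bar z_k$ with $|k|\le N$.

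We claim that $|p_N|\le e^{o(N)}$ on the unit circle. By the Diophantine condition, every factor in its denominator is at least $N^{-K}$ for some $K$. The function $\max\{\ln|1-e^{ix}|,-K\ln N\}$ has mean $o(1)$ and variation $O(\ln N)$. The rotation has polynomially small discrepancy, so Koksma's inequality [23] shows that the sums of this function over orbit segments of length $O(N)$ are uniformly $o(N)$. This bounds the numerator by $e^{o(N)}$ and the denominator from below by $e^{-o(N)}$, proving the claim.

Set $G_N=\sum_np_{N,n}T_n$. The $\hat U_k$ decay exponentially, so on the real axis

$$G_N(q)=\hat U_je^{ijq}\xi(q)+O(e^{-cN})$$

for some $c>0$. On each closed substrip of $|{\rm Im}\,q|<\gamma$ we have $\|T_n\|\le e^{o(n)}$, by the uniform upper bound of Ref. [24] and the maximum principle. Hence $\|G_N\|\le e^{o(N)}$ there.

By the three-lines theorem, $G_{N+1}-G_N$ is exponentially small on every smaller substrip. Thus $\xi$ extends holomorphically to $|{\rm Im}\,q|<\gamma$. Its second entry is a nonzero constant multiple of $\bar u$, so $u$ and $w=(E-B)^{-1}bu$ extend as well. ∎

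#### 3. Illustrative examples

Let $N_H$ be the integrated density of states of the Harper operator $\Delta+2\cos(q+m\omega)$. Its spectrum is symmetric, and its upper edge is its norm $E_H(\alpha)$. In these examples $\alpha$ is Diophantine.

*1) Mosaic SSH lattice.* Here $M=2$, $a=B=0$ and $b=t+\tau e^{iq}$ with $t,\tau>0$. Then

$$f_E=\frac1V\Big[E-\frac{t\tau}{E}(\kappa+2\cos q)\Big],\qquad\kappa=\frac t\tau+\frac\tau t .$$

Put $E_*=t\tau/V$. By (F4) and Lemmas 3 and 4, for almost every $\theta$ the spectrum is continuous for $|E|<E_*$ and localized for $|E|>E_*$. Since $f_{-E_*}=-f_{E_*}=\kappa-t\tau/V^2+2\cos q$, Eq. (5) gives, for every $V$,

$$n_c(V)=2\big[1-N_H(\kappa-t\tau/V^2)\big]. \tag{7}$$

Complete localization therefore occurs exactly when

$$\kappa>E_H(\alpha)\quad\text{and}\quad V\ge\frac{t\tau}{\sqrt{t^2+\tau^2-E_H(\alpha)\,t\tau}}. \tag{8}$$

*2) Mosaic SSH lattice with next-nearest-neighbour hopping.* Let $t\ne\tau$ and add a hopping $t'\ne0$ between consecutive unmodulated sites, so that $B=2t'\cos q$. If $8t'^2<(t-\tau)^2$, then $\det(E-A(q))<0$ for $|E|\le2|t'|$. The depleted band thus lies inside an open gap of the clean lattice.

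Nevertheless $f_E$ has a real pole for every $|E|<2|t'|$. By Lemma 3 this band contains no eigenvalue for generic $\theta$. By Lemma 2 it holds half of all states as $V\to\infty$. An arbitrarily weak $t'$ destroys the protection given by an arbitrarily wide gap.

## III. Criteria for complete Anderson localization

### A. Dispersive bands

**Theorem 1.** *(a) For every irrational $\alpha$, every $V>0$ and every generic $\theta$, $H_\theta$ has no eigenvalue in $\Omega$. Moreover $\liminf_{V\to\infty}n_c(V)\ge D$.*

*(b) Let $\alpha$ be Diophantine. There is $K$ such that, for large $V$ and almost every $\theta$, the spectrum at distance greater than $KV^{-1/2}$ from $\Sigma_B$ is pure point with exponentially decaying eigenfunctions.*

*(c) If in addition there is no flat band, then $n_c(V)\to M-1$.*

*Proof.* (a) If $E\in\Omega$, there is a real $q_0$ at which exactly one branch equals $E$, with $\beta_j'(q_0)\ne0$ and $\rho_j(q_0)>0$. Then $f_E$ has a simple pole and is not integrable. By Lemma 3, $E$ is not an eigenvalue.

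In particular $N_V$ is continuous on $\Omega$. Lemma 2 gives $N_V(I)\to N_B(I)$ for every compact interval $I\subset\Omega$. Exhausting $\Omega$ yields $\liminf n_c\ge N_B(\Omega)=D$.

(b) Put $\delta=\min\{1,{\rm dist}(E,\Sigma_B)\}$ and $h=c\delta$, where $c>0$ is small and depends only on $A$. For $|{\rm Im}\,q|\le h$ a Neumann series gives $\|(E-B(q))^{-1}\|\le2/\delta$. Hence $f_E=E/V+O(1/(V\delta))$ on this strip.

If $\delta<1$, then $E$ is bounded, and Lemma 1(b) gives $L(f_E,h)\le c'/(V\delta)$. This is smaller than $h$ once $\delta>KV^{-1/2}$. If $\delta=1$ and $|E|\le3V$, apply Lemma 1(c) to the constant functions with values in $[-3,3]$. If $|E|>3V$, then $f_E$ is gapped for large $V$. In every case $f_E$ is gapped or subcritical, and Lemma 4 applies.

(c) By Lemma 2, the weight of any small fixed neighbourhood of $\Sigma_B$ tends to $M-1$. Combine this with (a) and (b). ∎

### B. The general criterion

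For a resonance energy with $\min\rho_\lambda>0$, define the Jacobi operator

$$(J_\lambda\phi)_m=\frac{\phi_{m+1}}{\sqrt{\rho_m\rho_{m+1}}}+\frac{\phi_{m-1}}{\sqrt{\rho_m\rho_{m-1}}},\qquad\rho_m=\rho_\lambda(q+m\omega).$$

It does not depend on $V$, and

$$\Delta-s\rho_\lambda=\rho_\lambda^{1/2}(J_\lambda-s)\rho_\lambda^{1/2}. \tag{9}$$

Thus $s\rho_\lambda$ is gapped exactly when $s\notin\sigma(J_\lambda)$. By Sylvester's law of inertia, $\nu(s\rho_\lambda)$ is the integrated density of states of $J_\lambda$.

**Theorem 2.** *Let $\alpha$ be Diophantine. Localization is protected if and only if*

*(i) every band of the depleted lattice is flat, and*

*(ii) for every $\lambda$, $\min\rho_\lambda>0$ and $s\rho_\lambda$ is subcritical for all $s\in\sigma(J_\lambda)$.*

*Furthermore, $\liminf_{V\to\infty}n_c(V)>0$ if (i) fails, if some $\rho_\lambda$ has a real zero, or if $L(s\rho_\lambda,0)>0$ for some $s\in\sigma(J_\lambda)$.*

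*Proof.* If (i) fails, Theorem 1(a) applies. Assume (i) from now on.

The $P_\lambda$ are then polynomials in $B$. They are holomorphic near a fixed strip $|{\rm Im}\,q|\le h_0$, as is $(E-B)^{-1}=\sum_\lambda P_\lambda/(E-E_\lambda)$. Choose disjoint open intervals of fixed length around the resonance energies. In the interval around $E_\lambda$, Eq. (3) gives

$$f_E=s\rho_\lambda+O(1/V),\qquad s=-\frac1{V(E-E_\lambda)}. \tag{10}$$

Outside these intervals $f_E=E/V+O(1/V)$. Both errors are uniform in $E$ and on the strip.

*Sufficiency.* Consider the compact family

$$\bigcup_\lambda\{s\rho_\lambda:|s|\le3/\min\rho_\lambda\}\ \cup\ \{\text{constants in }[-3,3]\}.$$

By (ii), each member is gapped or subcritical. For large $V$, every $f_E$ either satisfies $|f_E|>2$ everywhere or lies within $O(1/V)$ of this family.

Lemma 1(c) provides $\gamma>0$, independent of $E$ and of large $V$, such that $f_E$ is gapped or $L(f_E,y)=0$ for $|y|\le\gamma$. Apply Lemma 4 to each component of the complement of the resonance energies. The resonance energies are not eigenvalues, so they carry no spectral weight. Hence localization is protected.

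*Necessity.* Suppose (ii) fails for $\rho=\rho_\lambda$, and fix any $\gamma\in(0,h_0)$. We find $y\in[0,\gamma)$ and an interval $[s_1,s_2]$ not containing zero such that

$$L(s\rho,y)>0\ \text{ on }[s_1,s_2],\qquad\nu(s_2\rho)>\nu(s_1\rho). \tag{11}$$

First let $\min\rho>0$, and let $s_0\in\sigma(J_\lambda)$ be such that $s_0\rho$ is not subcritical. Then $s_0\ne0$. Take $y=0$ if $L(s_0\rho,0)>0$, and $y=\gamma/2$ otherwise. By Lemma 1(a), $L(s_0\rho,y)>0$. A small interval centred at $s_0$ satisfies (11), by continuity of $L$ and because $\sigma(J_\lambda)$ is the support of the density of states.

Next let $\rho(q_0)=0$. At phase $q_0$, the compression of $\Delta-s\rho$ to sites $0$ and $1$ has determinant $-1$. The phase-independent spectrum therefore meets $(0,\infty)$, and $\nu(s\rho)<1$ for every $s$. On the other hand $\nu(s\rho)\to1$ as $s\to+\infty$, since the fraction of sites with $s\rho\le2$ tends to zero. So $\nu(s\rho)$ increases on intervals arbitrarily far out, and (F5) gives (11) with $y=0$.

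Let $I_V$ be the energy interval corresponding to $[s_1,s_2]$ under (10). By (5) and (F1),

$$N_V(I_V)\to\nu(s_2\rho)-\nu(s_1\rho)>0 .$$

By (F2), $L(f_E,y)>0$ throughout $I_V$ for large $V$. For generic $\theta$, Lemma 3 then excludes any eigenfunction with energy in $I_V$ and decay rate at least $\gamma$. Since $\gamma$ is arbitrary, localization is not protected. When $y=0$, Lemma 3 excludes all eigenvalues in $I_V$, which proves the last statement. ∎

**Corollary.** *Let $\alpha$ be Diophantine and let (i) hold. Localization is protected if for each $\lambda$ there is $h>0$, within the strip of analyticity of $\rho_\lambda$, such that*

$$\max_q|\rho_\lambda(q+ih)|<\sinh h\ \min_q\rho_\lambda(q). \tag{12}$$

*Proof.* For $s\in\sigma(J_\lambda)$ we have $|s|\le2/\min\rho_\lambda$. Lemma 1(b) gives $L(s\rho_\lambda,h)<h$, so $s\rho_\lambda$ is subcritical. ∎

*Remark.* Condition (12) extends the criterion of Ref. [4] to long-range hopping. For $\rho=r+1/r+2\cos q$, it holds for large $h$ exactly when $r+1/r>4$. As an example with a longer bond, take $B=0$ and $b=1+0.1e^{iq}+0.01e^{2iq}$. At $e^h=5$ the left side of (12) is below $1.79$ and the right side exceeds $1.90$.

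### C. Single-bond lattices

In the class of Ref. [4], $B$ is constant and $b(q)=b_0+\tau e^{iq}e_M$, where $e_M$ is the basis vector of the last site. Condition (i) is automatic. Up to a positive factor and a shift of $q$, each $\rho_\lambda$ equals

$$\hat\rho_\lambda=\kappa_\lambda+2\cos q,\qquad\kappa_\lambda\ge2. \tag{13}$$

We set $\kappa_\lambda=\infty$ if $\rho_\lambda$ is constant.

To compare with Ref. [4], let $E_\lambda$ be a simple eigenvalue of $B$ with unit eigenvector $v$ and $v^\dagger b_0\ne0$. Then $\rho_\lambda=|v^\dagger b_0+\tau e^{iq}v^\dagger e_M|^2$. Block inversion gives

$$[(E-\mathcal S)^{-1}]_{M1}=\frac{e_M^\dagger(E-B)^{-1}b_0}{E-\mathcal S_{11}-b_0^\dagger(E-B)^{-1}b_0}.$$

As $E\to E_\lambda$, its modulus tends to $|v^\dagger e_M|/|v^\dagger b_0|$. Hence $\kappa_\lambda=r_\lambda+1/r_\lambda$, with $r_\lambda$ as in the Introduction.

**Theorem 3.** *Let $\alpha$ be Diophantine, and suppose all bands of the depleted lattice are flat with $\rho_\lambda$ of the form (13). Localization is protected if and only if*

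$$\kappa_\lambda>E_H(\alpha)\quad\text{for every }\lambda. \tag{14}$$

*Moreover,*

$$\lim_{V\to\infty}n_c(V)=2\sum_\lambda\big[1-N_H(\kappa_\lambda)\big]. \tag{15}$$

*In particular, a positive fraction of the states stays delocalized if some $\kappa_\lambda<E_H(\alpha)$.*

*Proof.* A constant $\rho_\lambda$ satisfies (ii), and by Lemmas 1(c) and 4 it contributes nothing to (15). Otherwise rescale $s$ so that $\rho_\lambda=\hat\rho_\lambda$.

The second and fourth moments of the Harper operator are $4$ and $28+8\cos\omega$, so $E_H\ge\sqrt5$. Thus both (ii) and (14) fail when $\kappa_\lambda=2$.

Let $\kappa_\lambda>2$. By (F4), a point $s\in\sigma(J_\lambda)$ is subcritical exactly when $|s|<1$. The spectrum of $J_\lambda$ is symmetric, so (ii) says that $\sup\sigma(J_\lambda)<1$. By (9) this is equivalent to $\sup\sigma(\Delta-2\cos q-\kappa_\lambda)<0$, which is (14).

For (15), fix $\epsilon>0$ and use the coordinate $s$ of (10). For large $V$, Lemmas 1(c) and 4 give pure point spectrum for $|s|<1-\epsilon$ and away from the resonances. For $1+\epsilon\le|s|\le1/\epsilon$, facts (F2) and (F4) together with Lemma 3 give continuous spectrum.

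By (5), the number of states near $E_\lambda$ with $|s|\ge s_1>0$ tends to

$$1-\nu(s_1\hat\rho_\lambda)+\nu(-s_1\hat\rho_\lambda)=2\big[1-\nu(s_1\hat\rho_\lambda)\big].$$

This is continuous in $s_1$ and tends to zero as $s_1\to\infty$. Let $\epsilon\to0$ and use $\nu(\hat\rho_\lambda)=N_H(\kappa_\lambda)$. ∎

*Remark.* For irrational $\alpha$ we have $E_H(\alpha)<4$. Equality would require approximate common fixed vectors of $X$ and $Y$, contradicting $XY=e^{i\omega}YX$. Slowly varying trial states show that $E_H(\alpha)\to4$ as $\alpha\to0$. So $2+\sqrt3$ is the best frequency-independent threshold for $\max\{r_\lambda,1/r_\lambda\}$, but it is not sharp at any Diophantine frequency.

For the golden mean, $E_H\le2\sqrt2$ rigorously [25], which lowers the threshold from $3.73$ to at most $1+\sqrt2$. The published numerical value $E_H\approx2.5975$ [26] puts it at about $2.13$.

The trimer in Fig. 4 of Ref. [4] has $r_\lambda=0.5/1.7$ and $0.5/1.3$, so $\kappa_\lambda\approx3.69$ and $2.98$. Both lie between $2\sqrt2$ and $4$. Theorem 3 therefore proves the strong-potential localization observed there, which the earlier criterion does not cover.

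## IV. Conclusion and discussion

We have characterized the sinusoidal mosaic lattices, with arbitrary exponentially decaying periodic hopping, in which a strong potential localizes every state with a uniformly bounded localization length. Open gaps protect localization only if the depleted lattice has flat bands, a property that the single-bond class has automatically. When the depleted lattice has no flat band, a fraction $(M-1)/M$ of all states remains delocalized at infinite potential. For single-bond lattices, the Harper operator fixes both the threshold and the number of delocalized states.

Some questions remain open. We have not separated the continuous spectrum into absolutely and singularly continuous parts. In the borderline case where (ii) fails only through critical points, such as $\min_\lambda\kappa_\lambda=E_H(\alpha)$, Theorem 2 excludes a uniform bound on the localization length but does not decide the spectral type. For the SSH chain, Eq. (7) shows that it is partly continuous at every $V$. Finally, the reduction (2) relies on the potential having a single harmonic, so it does not address random disorder.

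## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[2] Y. Wang *et al.*, Phys. Rev. Lett. **125**, 196604 (2020).

[3] Y. Wang, X. Xia, J. You, Z. Zheng and Q. Zhou, arXiv:2110.00962.

[4] S. Longhi, arXiv:2410.19521.

[5] H.-T. Hu *et al.*, arXiv:2411.06843.

[6] X.-C. Zhou *et al.*, arXiv:2503.24380.

[7] J. He, Y. Shan and Y. Wang, arXiv:2606.23422.

[8] X. Lin, X. Chen, G.-C. Guo and M. Gong, Phys. Rev. B **108**, 174206 (2023).

[9] B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989).

[10] T. Liu, X. Xia, S. Longhi and L. Sanchez-Palencia, SciPost Phys. **12**, 027 (2022).

[11] A. Avila, Acta Math. **215**, 1 (2015).

[12] A. Avila, arXiv:2307.11071, Theorem 1 and Corollary 2.

[13] A. Avila, S. Jitomirskaya and C. A. Marx, Invent. Math. **210**, 283 (2017).

[14] A. Avila, J. You and Q. Zhou, Duke Math. J. **166**, 2697 (2017).

[15] S. Jitomirskaya and I. Kachkovskiy, Math. Res. Lett. **23**, 431 (2016).

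[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. II.

[17] G. Nenciu, Commun. Math. Phys. **91**, 81 (1983).

[18] D. Damanik and J. Fillman, *One-Dimensional Ergodic Schrödinger Operators I* (AMS, 2022).

[19] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002); S. Jitomirskaya, D. A. Koslover and M. S. Schulteis, Ergodic Theory Dynam. Systems **29**, 1881 (2009).

[20] E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991).

[21] C. A. Marx, L. H. Shou and J. L. Wellens, J. Spectr. Theory **8**, 123 (2018).

[22] L. Ge, S. Jitomirskaya, J. You and Q. Zhou, arXiv:2306.16387; L. Ge, arXiv:2306.16376.

[23] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2.

[24] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

[25] F. P. Boca and A. Zaharescu, J. Funct. Anal. **220**, 76 (2005).

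[26] H. Koch, J. Math. Phys. **62**, 042702 (2021).
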